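# A short proof of Choudhury's theorem on measured foliations at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choudhury proved that every sufficiently small multiple of a filling pair of arational measured foliations is the pair of foliations at infinity of a unique quasi-Fuchsian manifold near the Fuchsian locus. We give a short proof. A change of variables turns the problem into an equation $G_s(q)=q_0$ in which $G_0$ is the identity, and the finite-dimensional implicit function theorem solves it. Only one of the two foliations needs to be arational, and a single neighbourhood of the Fuchsian locus serves for all pairs.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge 2$, and put $n=6g-6$. Write $\mathcal T$ for its Teichmüller space, $\mathcal Q\to\mathcal T$ for the vector bundle of holomorphic quadratic differentials, and $\mathcal Q^*$ for the complement of the zero section. Let $\mathcal{MF}$ be the space of equivalence classes of measured foliations, including $0$.

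A differential $q$ has a horizontal foliation $\operatorname{hor}q$, with transverse measure $|\operatorname{Im}\sqrt q|$, and a vertical foliation $\operatorname{ver}q=\operatorname{hor}(-q)$. For $s>0$ we have $\operatorname{hor}(sq)=\sqrt s\,\operatorname{hor}q$.

A pair $(F_+,F_-)$ *fills* if $i(F_+,H)+i(F_-,H)>0$ for every nonzero $H\in\mathcal{MF}$. By the Gardiner–Masur theorem, a filling pair equals $(\operatorname{hor}q_0,\operatorname{ver}q_0)$ for a unique $q_0\in\mathcal Q^*$. As in [C], a measured foliation is *arational* if all its singularities have three prongs and it has no saddle connections.

Let $\mathcal{QF}$ be the space of marked quasi-Fuchsian structures on $S\times\mathbb R$. For $M\in\mathcal{QF}$, the domain of discontinuity has two components $\Omega_\pm$. The Schwarzian derivatives of the Riemann maps $\Omega_\pm\to\mathbb D$ descend to holomorphic quadratic differentials $\sigma_\pm$ on the two surfaces at infinity. The *measured foliations at infinity* of $M$ are
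$$\mathfrak F(M)=(\operatorname{hor}\sigma_+,\operatorname{hor}\sigma_-).$$
This pair is $(0,0)$ when $M$ is Fuchsian.

### Previous results

Schlenker [S] asked which pairs occur, and whether $\mathfrak F(M)$ determines $M$. Two results are known near the Fuchsian locus.

* **Choudhury** [C, Theorem 1.1]. Suppose that $F_+$ and $F_-$ are arational and fill. Then for all small $t>0$ there is a unique $M$ sufficiently close to the Fuchsian locus with $\mathfrak F(M)=(tF_+,tF_-)$.
* **Choudhury and Marković** [CM]. The pair $\mathfrak F(M)$ fills for every non-Fuchsian $M$ near the Fuchsian locus. Moreover, the existence statement above holds for every filling pair.

The argument in [CM] uses degree theory and does not give uniqueness. To my knowledge, the only previous proof of uniqueness is Choudhury's.

### The result

**Theorem.** *There is an open neighbourhood $U\subset\mathcal{QF}$ of the Fuchsian locus with the following property. Let $(F_+,F_-)=(\operatorname{hor}q_0,\operatorname{ver}q_0)$ be a filling pair. Suppose that $F_+$ or $F_-$ is arational or, more generally, that $q_0$ has only simple zeros. Then there is $\varepsilon>0$ such that, for each $t\in(0,\varepsilon)$, exactly one $M_t\in U$ satisfies*
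$$\mathfrak F(M_t)=(tF_+,tF_-).$$
*The manifold $M_t$ is a smooth function of $t^2$ up to $t=0$, where it is the Fuchsian manifold of the Riemann surface underlying $q_0$.*

Since $M_t$ converges to a Fuchsian manifold, the statement also holds for every smaller neighbourhood of the Fuchsian locus, with a smaller $\varepsilon$. It therefore contains Choudhury's theorem.

### What is new

The main contribution is the proof. The statement is also somewhat stronger than that of [C], because $U$ does not depend on the pair and the hypothesis on the pair is weaker.

The proof in [C, §§3–5] has three main parts, and each is replaced here by something elementary.

| In [C] | Here |
|---|---|
| The first variations of $\sigma_\pm$ are computed using minimal surfaces, the Gauss equation and the fundamental forms at infinity. | No variation is computed. The opposite signs at the two ends come from $x-y=-(y-x)$. |
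| The intersection of two Hubbard–Masur sections is analysed using extremal length, Gardiner's formula, Teichmüller geodesics and a transversality argument. | The derivative to be inverted is the identity matrix. |
| $\mathcal{QF}$ and $\mathbb R^2$ are blown up, and two submanifolds with boundary are intersected. | We substitute $y=x+t^2v$. |

We use Bers' uniformisation and embedding, the Gardiner–Masur theorem, and period coordinates. Versions of all three are also inputs to [C]. We use no result proved in [C] or [CM].

Several ideas are borrowed. Rescaling at the Fuchsian locus is Bonahon's idea [Bo], which [C] follows. Using the Bers embedding to view the rescaled map as a continuous deformation of the Gardiner–Masur map is the approach of [CM]. There the rescaling is along Teichmüller rays. Here it is along straight lines in a chart, which makes the rescaled Schwarzians smooth and leads to uniqueness. The bracket in Lemma 2 is the familiar local product structure of the Teichmüller flow [V].

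## 2. Classical facts

**(A) Bers' theorems** ([B1, B2]; see [M, §2] or [L, §2.2]). *There is a diffeomorphism $(x,y)\mapsto M(x,y)$ from $\mathcal T\times\mathcal T$ to $\mathcal{QF}$, where the surfaces at infinity of $M(x,y)$ are $x$ and the mirror image of $y$. The diagonal corresponds to the Fuchsian locus. Let $\sigma(x,y)\in\mathcal Q_x$ be the differential $\sigma_+$ of $M(x,y)$. Then $\sigma:\mathcal T\times\mathcal T\to\mathcal Q$ is smooth, $\sigma(x,x)=0$, and each map $y\mapsto\sigma(x,y)$ is a diffeomorphism onto an open subset of the fibre $\mathcal Q_x$.*

The last map is the Bers embedding, up to sign. In the notation of [M] we have $\sigma(x,y)=\sigma_F(x)-\sigma_{QF}(x,\bar y)$, where $\sigma_F$ is real analytic and $\sigma_{QF}$ is holomorphic.

Conjugating the group by $z\mapsto\bar z$ turns $M(x,y)$ into $M(y,x)$ and exchanges the two ends. It replaces each Schwarzian by its complex conjugate, which leaves $|\operatorname{Im}\sqrt{\sigma_\pm}|$ unchanged. Hence
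$$\mathfrak F(M(x,y))=\big(\operatorname{hor}\sigma(x,y),\ \operatorname{hor}\sigma(y,x)\big).\tag{1}$$

**(B) The Gardiner–Masur theorem** ([GM]; see also [W]). *The map $\Gamma=(\operatorname{hor},\operatorname{ver})$ is a homeomorphism from $\mathcal Q^*$ onto the set of filling pairs, and this set is open in $\mathcal{MF}\times\mathcal{MF}$.*

This is sometimes stated only as a bijection. The form above then follows by invariance of domain, since $\Gamma$ is continuous and both $\mathcal Q^*$ and $\mathcal{MF}\times\mathcal{MF}$ are manifolds of dimension $2n$.

**(C) Period coordinates** ([HM, Ch. IV], [V]; see [EM, §2.3]). *Let $q_0\in\mathcal Q^*$ have only simple zeros. Its flat surface can be cut into Euclidean triangles along saddle connections, and this triangulation persists for all $q$ in a neighbourhood $W\subset\mathcal Q$ of $q_0$. Choose the signs of the edge vectors $\int_e\sqrt q$ continuously in $q$. The vectors of $n$ suitable edges form a smooth chart $P:W\to\mathbb C^n$. The other edge vectors are linear combinations of these with constant real coefficients.*

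We need two simple lemmas. The first is the only place where arationality is used.

**Lemma 1.** *If $\operatorname{hor}q_0$ or $\operatorname{ver}q_0$ is arational, then $q_0$ has only simple zeros.*

*Proof.* Equivalent measured foliations differ by isotopies and Whitehead moves [FLP, Exposés 5 and 6]. A Whitehead move either collapses a saddle connection or splits a singularity with at least four prongs. An arational foliation admits neither move, so every foliation equivalent to it has only three-pronged singularities. A zero of order $k$ has $k+2$ prongs in both foliations of $q_0$, so $k=1$. ∎

For $a,b\in\mathcal Q^*$ such that $(\operatorname{hor}a,\operatorname{ver}b)$ fills, define
$$[a,b]=\Gamma^{-1}(\operatorname{hor}a,\operatorname{ver}b).$$
By (B), this bracket is defined and continuous on an open neighbourhood of the diagonal in $\mathcal Q^*\times\mathcal Q^*$, and $[q,q]=q$.

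**Lemma 2.** *If $q_0$ has only simple zeros, then the bracket is smooth near $(q_0,q_0)$.*

*Proof.* For $a$ and $b$ near $q_0$, use (C) to define
$$c=P^{-1}\big(\operatorname{Re}P(b)+i\operatorname{Im}P(a)\big).$$
This depends smoothly on $(a,b)$. Consider the homeomorphism from the flat surface of $a$ to that of $c$ which is affine on each triangle. It respects the markings. Corresponding edge vectors have equal imaginary parts, so in flat coordinates it preserves $|\operatorname{Im}dz|$ on each triangle. Thus $\operatorname{hor}c=\operatorname{hor}a$. The same argument with real parts gives $\operatorname{ver}c=\operatorname{ver}b$. Hence $[a,b]=c$. ∎

## 3. Proof of the Theorem

### Step 1. A change of variables

Identify $\mathcal T$ with $\mathbb R^n$ by a diffeomorphism, for instance using Fenchel–Nielsen coordinates. By (A), the derivative of $y\mapsto\sigma(x,y)$ at $y=x$ is a linear isomorphism $\mathbb R^n\to\mathcal Q_x$ that depends smoothly on $x$. Use these isomorphisms to identify $\mathcal Q$ with $\mathbb R^n\times\mathbb R^n$.

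A differential is now a pair $q=(x,v)$, and its multiple $sq$ is $(x,sv)$. We measure distances in $\mathcal Q$ with the Euclidean norm of $\mathbb R^{2n}$.

In these coordinates $\sigma(x,y)=(x,f(x,y))$, with $f(x,x)=0$ and $\partial_yf(x,x)=I$. Therefore
$$f(x,y)=A(x,y)(y-x),\qquad\text{where}\quad A(x,y)=\int_0^1(\partial_yf)\big(x,x+\tau(y-x)\big)\,d\tau .$$
The matrix $A(x,y)$ is smooth in $(x,y)$, and $A(x,x)=I$.

For $s\in\mathbb R$ and $q=(x,v)\in\mathcal Q^*$, put $y=x+sv$ and define
$$a_s(q)=\big(x,A(x,y)v\big),\qquad b_s(q)=\big(y,A(y,x)v\big).$$
Both are smooth in $(s,q)$, and $a_0(q)=b_0(q)=q$. By construction,
$$\sigma(x,y)=s\,a_s(q),\qquad \sigma(y,x)=-s\,b_s(q).$$
For $s>0$, equation (1) therefore reads
$$\mathfrak F(M(x,x+sv))=\sqrt s\,\big(\operatorname{hor}a_s(q),\ \operatorname{ver}b_s(q)\big).\tag{2}$$

Now set
$$G_s(q)=[a_s(q),b_s(q)].$$
The map $(s,q)\mapsto G_s(q)$ is defined and continuous on an open subset of $\mathbb R\times\mathcal Q^*$ containing $\{0\}\times\mathcal Q^*$, and $G_0$ is the identity. Consequently:

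> $(*)$ On each compact subset of $\mathcal Q^*$, the map $G_s$ is defined for small $|s|$ and tends uniformly to the identity as $s\to0$.

Let $s>0$. By (2), $G_s(x,v)$ is defined exactly when $\mathfrak F(M(x,x+sv))$ fills, and in that case
$$\mathfrak F(M(x,x+sv))=\Gamma\big(s\,G_s(x,v)\big).\tag{3}$$
If $(F_+,F_-)=\Gamma(q_0)$, then $(tF_+,tF_-)=\Gamma(t^2q_0)$. Since $\Gamma$ is injective, we obtain for $t>0$
$$\mathfrak F(M(x,x+t^2v))=(tF_+,tF_-)\quad\Longleftrightarrow\quad G_{t^2}(x,v)=q_0.\tag{4}$$

### Step 2. Existence

Let $q_0=(x_0,v_0)$ be as in the Theorem. By Lemma 1 or by hypothesis, it has only simple zeros. By Lemma 2, $G_s(q)$ is smooth in $(s,q)$ near $(0,q_0)$. Its derivative in $q$ at that point is the identity, because $G_0$ is the identity map.

The implicit function theorem gives a neighbourhood $N\subset\mathcal Q^*$ of $q_0$ such that, for all small $|s|$, the equation $G_s(q)=q_0$ has exactly one solution $q(s)=(x(s),v(s))$ in $N$. This solution is smooth in $s$, and $q(0)=q_0$. Put
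$$M_t=M\big(x(t^2),\ x(t^2)+t^2v(t^2)\big).$$
By (4), $\mathfrak F(M_t)=(tF_+,tF_-)$ for small $t>0$. Also $M_t$ is smooth in $t^2$, and $M_0=M(x_0,x_0)$.

### Step 3. Uniqueness

By $(*)$, for each integer $k\ge1$ there is $\delta_k>0$ such that $G_r(x,u)$ is defined and
$$|G_r(x,u)-(x,u)|<\tfrac12\qquad\text{whenever } |x|\le k,\ |u|=1,\ 0<r<\delta_k.\tag{5}$$
Define
$$U=\bigcup_{k\ge1}\big\{M(x,y):\ |x|<k,\ |y-x|<\delta_k\big\}.$$
This is an open neighbourhood of the Fuchsian locus, and it does not depend on $(F_+,F_-)$. It contains $M_t$ for small $t$.

Suppose that $M\in U$ satisfies $\mathfrak F(M)=(tF_+,tF_-)$ with $t>0$. Then $M$ is not Fuchsian, so $M=M(x,x+t^2v)$ for some $q=(x,v)\in\mathcal Q^*$. By (4), $G_{t^2}(q)=q_0$. It remains to show that $q\in N$ when $t$ is small.

Put $r=t^2|v|$ and $u=v/|v|$, so that $M=M(x,x+ru)$. By (3) we have $r\,G_r(x,u)=t^2q_0$, that is,
$$G_r(x,u)=\big(x_0,\ v_0/|v|\big).$$
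Since $M\in U$, inequality (5) applies. It gives $|x-x_0|<\frac12$ and $\frac12<|v_0|/|v|<\frac32$. So $q$ lies in the compact set
$$K=\big\{(x,v):\ |x-x_0|\le\tfrac12,\ \ \tfrac23|v_0|\le|v|\le2|v_0|\big\}\subset\mathcal Q^*,$$
which depends on neither $t$ nor $M$. By $(*)$,
$$|q-q_0|=|q-G_{t^2}(q)|\le\sup_{p\in K}|p-G_{t^2}(p)|\longrightarrow0\qquad(t\to0).$$
Hence $q\in N$ once $t$ is smaller than a constant depending only on $q_0$. By Step 2, $q=q(t^2)$, and so $M=M_t$. This proves the Theorem. ∎

## 4. The theorem of Choudhury and Marković

The same map $G_s$ also gives the main theorem of [CM]. That paper uses the opposite sign for the Schwarzian. This makes no difference to our arguments, since (A) and (1) hold with either sign.

**Corollary** ([CM]). *For every non-Fuchsian $M\in U$, the pair $\mathfrak F(M)$ fills. For every filling pair $(F_+,F_-)$ and all small $t>0$, some $M\in U$ satisfies $\mathfrak F(M)=(tF_+,tF_-)$.*

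*Proof.* Write a non-Fuchsian $M\in U$ as $M(x,x+ru)$ with $r>0$ and $|u|=1$. Then $G_r(x,u)$ is defined, by the choice of $U$, so $\mathfrak F(M)$ fills by (3).

For the second statement, let $q_0=\Gamma^{-1}(F_+,F_-)$, and let $B\subset\mathcal Q^*$ be a closed Euclidean ball centred at $q_0$. By $(*)$, for small $t$ the continuous map
$$q\longmapsto q_0+q-G_{t^2}(q),$$
with addition taken in $\mathbb R^{2n}$, sends $B$ into itself. By Brouwer's theorem it has a fixed point $(x,v)$, and then $G_{t^2}(x,v)=q_0$. By (4), the manifold $M(x,x+t^2v)$ has the required foliations. It lies in $U$ for small $t$, because $B$ is bounded. ∎

Like [C] and [CM], we make no uniqueness claim far from the Fuchsian locus, or when $q_0$ has a multiple zero.
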